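\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\Dt}{\mathcal D_t}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\lsim}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global regularity of the Oldroyd type models]{Global regularity of the two-dimensional generalized Oldroyd type models with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Oldroyd type model in $\R^2$ with dissipation $\La^{2\alpha}u$ and $\La^{2\beta}\tau$, where $0<\alpha,\beta<1$. Elgindi and Rousset predicted that, without the bilinear term $Q$, large solutions remain smooth when $\alpha+\beta\ge1$. We prove this for all data and all positive coupling constants in an explicit region. It contains every pair with $\alpha+\beta>1$ and $\alpha\ge\frac34$, every pair with $\alpha,\beta>\frac{\sqrt5-1}2$, and pairs with arbitrarily small $\alpha$. When the coupling constant in the stress equation is zero, or small in terms of the data, we prove it in the whole range $\alpha+\beta>1$, and on the critical line $\alpha+\beta=1$ for $\alpha>\frac{\sqrt{17}-3}2$. Several of the results also cover the corotational model. The main step is an estimate of the stress dissipation against the adjoint density of the vorticity equation.
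\end{abstract}
\maketitle

\section{Introduction and the main results}

An incompressible viscoelastic fluid of Oldroyd type is described by a velocity $u$, a pressure $\pi$ and a symmetric stress tensor $\tau$. We consider the model in $\R^2$ with fractional dissipation in both equations:
\begin{equation}\label{m}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nu\La^{2\alpha}u+\nabla\pi=K_1\dv\tau,\\
&\partial_t\tau+u\cdot\nabla\tau+\mu\La^{2\beta}\tau+\kappa\tau+Q(\tau,\nabla u)=K_2D(u),\\
&\dv u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{aligned}\right.
\end{equation}
Here $\La=\sqrt{-\Delta}$, and $D(u)$, $\Omega(u)$ are the symmetric and antisymmetric parts of $\nabla u$. The classical Oldroyd-B system has $\alpha=1$, $\mu=0$ and
$$Q(\tau,\nabla u)=\tau\Omega(u)-\Omega(u)\tau+b\,(D(u)\tau+\tau D(u)),\qquad |b|\le1.$$
We call $Q$ \emph{corotational} if $b=0$. In our results $Q$ is either zero or corotational.

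For the classical system, Lions and Masmoudi \cite{LM} constructed global weak solutions in the corotational case, and Chemin and Masmoudi \cite{CM} studied strong solutions in critical spaces. Small solutions are known to be global under various kinds of partial or fractional dissipation; see \cite{EL,Zhu,CWZZ,WZ,ZDL}. Much less is known about the regularity of large solutions. Constantin and Kliegl \cite{CK} proved it in two dimensions for the Oldroyd-B system with a Laplacian in both equations. Elgindi and Rousset \cite{ER} proved it for $Q=0$, $\nu=0$, $\beta=1$. In a remark following their main theorems, they predicted that the dissipation can be shared between the two equations in any way such that
$$\alpha+\beta\ge1,\qquad\beta>0.$$
Wan \cite{Wan} pointed out that their method meets a basic difficulty when $\beta<1$: it is not clear how to gain any regularity beyond the energy. He treated $Q=0$ with $\alpha=1$, $\beta>0$, and with $\alpha>1$, $\mu=0$. Ye and Xu \cite{YX} obtained results of the same type in the corotational case. Zhai, Dan and Li \cite{ZDL} recorded the critical case $\alpha+\beta=1$ as an open problem. We know of no earlier regularity theorem for \eqref{m} with arbitrary data in which both exponents are less than one.

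There is a parallel problem for the fractional Boussinesq equations; see \cite{HKR,CV,JMWZ} and the recent papers \cite{SWXY,LWXY}. In \eqref{m} the force in the vorticity equation carries one more derivative. Moreover, when $K_2\ne0$ the stress has no maximum principle.

Our first theorem concerns the fully coupled system. Initial data are always understood to satisfy $\dv u_0=0$ and $\tau_0=\tau_0^T$.

\begin{theorem}\label{th1}
Let $0<\alpha,\beta<1$ with $\alpha+\beta>1$, and let $\nu,\mu,K_1,K_2>0$, $\kappa\ge0$, $s>2$. Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha+\beta^2>1$, $(1+\alpha)\beta>1$, and $Q$ is zero or corotational;
\item[(ii)] $5\alpha+\beta>4$ and $Q=0$.
\end{itemize}
Then for every $(u_0,\tau_0)\in H^s(\R^2)$, the system \eqref{m} has a unique global solution
$$(u,\tau)\in C([0,\infty);H^s(\R^2)),\qquad\text{and}\qquad\sup_{t\ge0}\|(u,\tau)(t)\|_{H^s}<\infty.$$
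\end{theorem}

\begin{remark}
For $\alpha\ge\frac34$ the inequality in (ii) follows from $\alpha+\beta>1$, so the theorem covers everything above the predicted line. The inequalities in (i) hold when $\alpha,\beta>\frac{\sqrt5-1}2$. For each $\alpha>0$ they also hold for all $\beta$ close to $1$.
\end{remark}

For weak coupling we reach the whole subcritical range and a segment of the critical line.

\begin{theorem}\label{th2}
Let $0<\alpha,\beta<1$, $\nu,\mu,K_1>0$, $\kappa\ge0$ and $s>2$. Assume one of the following:
\begin{itemize}
\item[(i)] $\alpha+\beta>1$, and $Q$ is zero or corotational;
\item[(ii)] $\alpha+\beta=1$, $\alpha>\frac{\sqrt{17}-3}{2}\approx0.562$, and $Q=0$.
\end{itemize}
For every $R>0$ there is $K_*>0$, depending on $R$ and the parameters above, with the following property. If $0\le K_2\le K_*$ and $\|(u_0,\tau_0)\|_{H^s}\le R$, then \eqref{m} has a unique global solution in $C([0,\infty);H^s(\R^2))$. In particular, for $K_2=0$ this holds for all data in $H^s(\R^2)$.
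\end{theorem}

\begin{remark}
For the corotational model, the condition $\alpha+\beta>1$ is sharp at the linear level. Let $\kappa=0$ and linearize at $u=0$, $\tau=\mathrm{diag}(a,-a)$. For one sign of $a$, the shear modes $e^{\lambda t+ikx_2}$ satisfy
$$(\lambda+\nu|k|^{2\alpha})(\lambda+\mu|k|^{2\beta})=K_1\big(|a|-\tfrac12K_2\big)k^2.$$
If $\alpha+\beta\le1$ and $|a|$ is large, one root tends to $+\infty$ as $|k|\to\infty$.
\end{remark}

\begin{remark}
We do not settle the whole prediction of \cite{ER}. For arbitrary $K_2>0$ and arbitrary data, the critical line remains open, as does the part of the subcritical range outside Theorem \ref{th1}.
\end{remark}

\begin{remark}
The main idea is the following. We test the vorticity equation with a solution $\phi$ of its adjoint equation. By an entropy estimate, $\sqrt\phi$ has $\alpha$ derivatives in $L^2$, at a cost which is only logarithmic in $S\approx\sup\|\nabla u\|_{L^\infty}$. We test the equation for $|\tau|^2$ with a mollification of the \emph{same} $\phi$, and obtain $\beta$ derivatives of $\tau$ in the corresponding weighted space. When $\alpha+\beta>1$, the two bounds gain a power of $S$ in the estimate of $\curl\dv\tau$.

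The entropy of a fundamental solution was used by Nash \cite{Nash}. The dual evolution for fractional drift-diffusion appears in Kiselev and Nazarov \cite{KN}, and dissipation estimates against an adjoint density appear in Evans \cite{Evans}. For Theorem \ref{th1}(ii) we instead use a combination of $\omega$ and $\tau$ of the kind introduced in \cite{HKR,ER,Wan}.
\end{remark}

\noindent\textbf{Notations:} We set
$$\omega=\curl u,\quad \Dt=\partial_t+u\cdot\nabla,\quad\delta=\alpha+\beta-1,\quad m=\max\{\alpha,\beta\}.$$
The Leray projector is denoted by $\mathbb P$, and $[A,B]=AB-BA$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if also $b\lesssim a$. Constants may depend on $\alpha,\beta,\nu,\mu,\kappa,K_1,s$ and on upper bounds for $K_2$ and $\|(u_0,\tau_0)\|_{H^s}$. They never depend on time.

\section{Preliminaries}

Let $\chi$ be a smooth radial function supported in $B(0,\frac43)$ and equal to $1$ on $B(0,\frac34)$. For $j\in\Z$ put $P_j=\chi(2^{-j}D)$ and $\ddj=P_{j+1}-P_j$. Put $\Delta_j=\ddj$ for $j\ge0$ and $\Delta_{-1}=P_0$. We use Bernstein's inequalities, Bony's decomposition and the spaces $B^\sigma_{\infty,\infty}$ as in \cite{BCD}.

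For a convolution kernel $\psi$ we write $\psi_j=2^{2j}\psi(2^j\cdot)$. For $0<\theta<1$ let
$$\rho^{(\theta)}(x)=(1+|x|^2)^{-1-\theta},\qquad\varrho=\rho^{(\beta)}.$$
We shall often use the elementary bounds
\begin{equation}\label{ker}
|\La^{2\theta}\rho^{(\theta')}|\lesssim\rho^{(\theta)}\quad(\theta\le\theta'),\qquad\varrho_j*\varrho_k\lesssim\varrho_j\quad(k\ge j-3).
\end{equation}
If $\dv v=0$, and $\psi$ is a Schwartz function or $\psi=\varrho$, then
\begin{equation}\label{com}
\begin{aligned}
\big|[v\cdot\nabla,\psi_j*]f\big|(x)&=\Big|\int(v(x)-v(y))\cdot\nabla\psi_j(x-y)f(y)\,dy\Big|\\
&\lesssim\|\nabla v\|_{L^\infty}\,(\varrho_j*|f|)(x).
\end{aligned}
\end{equation}

We recall the pointwise identity (see \cite{CC,CV})
\begin{equation}\label{gam}
2f\cdot\La^{2\theta}f=\La^{2\theta}|f|^2+\Gamma_\theta(f),\qquad\Gamma_\theta(f)(x)=c_\theta\int\frac{|f(x)-f(y)|^2}{|x-y|^{2+2\theta}}\,dy.
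\end{equation}
If $|\psi|\lesssim\rho^{(\theta)}$, a comparison of the kernels gives
\begin{equation}\label{osc}
\int|\psi_j(x-y)|\,|f(x)-f(y)|^2dy\lesssim2^{-2\theta j}\,\Gamma_\theta(f)(x).
\end{equation}
In particular $|f-P_jf|^2\lesssim2^{-2\theta j}\Gamma_\theta(f)$.

\begin{lemma}\label{block}
Let $j\ge0$, $\lambda>0$, $\kappa\ge0$, and let $v$ be smooth and bounded. Suppose that $g=\Delta_jf$ solves $\partial_tg+v\cdot\nabla g+\lambda\La^{2\theta}g+\kappa g=F$. Then
\begin{gather}
(\partial_t+v\cdot\nabla+\lambda\La^{2\theta})|g|^2+c\,2^{2\theta j}|g|^2\le C2^{-2\theta j}|F|^2,\label{blk}\\
\|g\|_{L^\infty_T(L^\infty)}\lesssim\|g(0)\|_{L^\infty}+2^{-2\theta j}\|F\|_{L^\infty_T(L^\infty)},\nonumber
\end{gather}
with constants independent of $v$.
\end{lemma}
\begin{proof}
Since $P_{j-1}g=0$, we have $\Gamma_\theta(g)\gtrsim2^{2\theta j}|g|^2$. Apply \eqref{gam}, Young's inequality and the maximum principle.
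\end{proof}

\subsection{Basic estimates for the system}
From now on, either $\delta>0$, or $\delta=0$ and $Q=0$. Consider a solution of \eqref{m} in $C([0,T];H^\infty)$. Since $Q:\tau=0$,
\begin{multline}\label{en}
\frac12\frac d{dt}\big(K_2\|u\|_{L^2}^2+K_1\|\tau\|_{L^2}^2\big)\\
+K_2\nu\|\La^\alpha u\|_{L^2}^2+K_1\mu\|\La^\beta\tau\|_{L^2}^2+K_1\kappa\|\tau\|_{L^2}^2=0.
\end{multline}
The velocity equation also gives $\frac d{dt}\|u\|_{L^2}^2\lesssim\|\La^{1-\alpha}\tau\|_{L^2}^2$. Hence
\begin{equation}\label{en2}
\|\tau\|_{L^2}^2+K_2\|u\|_{L^2}^2\le C,\qquad\|u(t)\|_{L^2}^2\le\begin{cases}C(1+t),&\delta>0,\\ C,&\delta=0.\end{cases}
\end{equation}
By \eqref{gam},
\begin{equation}\label{tau2}
(\Dt+\mu\La^{2\beta})|\tau|^2+\mu\Gamma_\beta(\tau)\le2K_2\,\tau:D(u).
\end{equation}
As $|\tau|^2\lesssim\Gamma_\beta(\tau)+|P_0\tau|^2\lesssim\Gamma_\beta(\tau)+1$, the maximum principle yields
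\begin{equation}\label{crude}
\|\tau\|_{L^\infty_T(L^\infty)}\lesssim1+K_2\|\nabla u\|_{L^\infty_T(L^\infty)}.
\end{equation}

The next lemma is a continuation criterion with a polynomial bound; compare \cite{Wan}.

\begin{lemma}\label{cont}
Let $1-2\min\{\alpha,\beta\}<\sigma<1$ and $-\delta<\gamma<1$, with $\gamma<0$ if $Q\neq0$. Suppose that $Z\ge2$ and
$$\|u\|_{L^2}+\|u\|_{B^\sigma_{\infty,\infty}}+\|\tau\|_{B^\gamma_{\infty,\infty}}\le Z\quad\text{on }[0,T].$$
Then $\|(u,\tau)\|_{H^s}\le CZ^C$ on $[0,T]$.
\end{lemma}
\begin{proof}
Let $\vartheta=\min\{K_1/K_2,\,K_1^2/(\nu\mu)\}$, with $K_1/0=\infty$. Put
$$x_j=\|\Delta_ju\|_{L^2},\quad y_j=\|\Delta_j\tau\|_{L^2},\quad\mathcal E=\sum_j2^{2js}(x_j^2+\vartheta y_j^2).$$
In the energy estimate for the $j$th block, the linear coupling terms add up to $(K_1-\vartheta K_2)\int\dv\Delta_j\tau\cdot\Delta_ju$. We have $0\le K_1-\vartheta K_2\le\sqrt{\nu\mu\vartheta}$ and $|\xi|\le1+|\xi|^{\alpha+\beta}$. So these terms contribute at most half of the dissipation plus $C\mathcal E$.

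By Bony's decomposition, the nonlinear terms contribute at most
$$CZ\sum_j\sum_{k\ge j-4}2^{2js}\Big(2^{(1-\sigma)k}(x_kx_j+y_ky_j)+2^{(1-\gamma)k}x_ky_j\Big).$$
For the term $Q$ we used $\|P_k\tau\|_{L^\infty}\lesssim2^{-\gamma k}Z$, which holds since $\gamma<0$. Choose $\varepsilon>0$ such that $1-\sigma\le2\min\{\alpha,\beta\}-2\varepsilon$ and $1-\gamma\le\alpha+\beta-2\varepsilon$. Young's inequality for series gives
$$\mathcal E'+c\big(\|u\|_{H^{s+\alpha}}^2+\|\tau\|_{H^{s+\beta}}^2\big)\le CZ\big(\|u\|_{H^{s+\alpha-\varepsilon}}^2+\|\tau\|_{H^{s+\beta-\varepsilon}}^2\big).$$
Interpolating with $L^2$, we obtain $\mathcal E'+c\,\mathcal E\le CZ^C$.
\end{proof}

The same differential inequality, an $L^2$ estimate for differences and the usual Friedrichs scheme give local existence and uniqueness in $H^s$, $s>2$. The solution satisfies $\|(u,\tau)\|_{H^s}\le C$ on an interval $[0,t_*]$ with $t_*\gtrsim1$, and it continues as long as its $H^s$ norm is bounded. Higher regularity persists by Lemma \ref{cont}. After mollifying the data, it therefore suffices to prove a priori bounds in $H^s$ for solutions in $C([0,T];H^\infty)$.

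\subsection{Adjoint densities}\label{adj}
In this subsection $u\in C([0,T];H^\infty)$ is any divergence-free field, and $U,S$ are numbers such that
$$1\le U\le S,\qquad S\ge e,\qquad\|u\|_{L^\infty_T(L^2)}\le U,\qquad\|\nabla u\|_{L^\infty_T(L^\infty)}\le S.$$
Then $\|u\|_{L^\infty}\lesssim S$. We write
$$a\lsim b\qquad\text{if}\qquad a\le C(\log S)^C\,b.$$
Let $J=[t_1,t_0]\subset[0,T]$ have length at most $1$, and let $x_0\in\R^2$.

\begin{definition}
Let $0<\theta<1$ and $\lambda>0$. A \emph{profile} is a fixed smooth probability density $\zeta\approx\rho^{(\theta)}$ whose derivatives are all $O(\rho^{(\theta)})$. For an integer $0\le l\le C\log S$, the \emph{adjoint density} of $\Dt+\lambda\La^{2\theta}$ at level $l$ is the solution on $J$ of
$$\partial_t\phi+u\cdot\nabla\phi=\lambda\La^{2\theta}\phi,\qquad\phi(x,t_0)=\zeta_l(x_0-x).$$
\end{definition}

This equation is solved backward in time, and $\int\phi\,dx=1$. By \eqref{ker} and comparison, $\phi$ lies between two positive multiples of $\rho^{(\theta)}$, and its derivatives are $O(\rho^{(\theta)})$. These bounds are not uniform, and we use them only to justify integrations. The basic identity is
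\begin{equation}\label{dual}
\frac d{dt}\int\phi f\,dx=\int\phi\,(\Dt+\lambda\La^{2\theta})f\,dx.
\end{equation}
Note also that
\begin{equation}\label{point}
\Big|\int\phi(x,t_0)f(x)\,dx-f(x_0)\Big|\lesssim2^{-\varepsilon l}\|f\|_{C^\varepsilon},\qquad0<\varepsilon\le\theta.
\end{equation}

\begin{lemma}\label{entropy}
An adjoint density satisfies
\begin{equation}\label{wt}
\int\phi\,dx=1,\qquad\|\phi(t)\|_{L^\infty}\lesssim(t_0-t)^{-1/\theta},\qquad\int_J\!\int\Gamma_\theta(\sqrt\phi)\lesssim\log S.
\end{equation}
\end{lemma}
\begin{proof}
At a maximum point of $\phi(t)$ we have $\La^{2\theta}\phi\ge c\|\phi\|_{L^\infty}r^{-2\theta}-Cr^{-2-2\theta}$ for every $r>0$. Thus $\La^{2\theta}\phi\gtrsim\|\phi\|_{L^\infty}^{1+\theta}$ there, which gives the second bound.

Let $w(x)=cS^{-2}\rho^{(\theta)}((x-x_0)/S)$ have integral one, and put $H=\int\phi\log(\phi/w)$. Then $H\ge0$, $H(t_0)\lesssim\log S$ and $|(u\cdot\nabla+\lambda\La^{2\theta})\log w|\le C$. Since $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$,
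$$H'\ge\lambda\int\log\phi\,\La^{2\theta}\phi-C\ge2\lambda\int\Gamma_\theta(\sqrt\phi)-C.$$
Integration over $J$ finishes the proof.
\end{proof}

A positive function satisfying \eqref{wt} will be called a \emph{weight of order $\theta$}. By Minkowski's inequality, convolution with a probability density preserves this property. We set
$$[f]_{\theta,\phi}^2=\int_J\!\int\phi\,\Gamma_\theta(f),\qquad\|g\|_{\phi,j}^2=\int_J\!\int\phi\,(\varrho_j*|g|^2).$$
By \eqref{ker}, $\|\nabla\Delta_jf\|_{\phi,j}\lesssim2^j\|\Delta_jf\|_{\phi,j}$. Below, $\|f\|_\infty$ denotes the supremum in space and time.

\begin{lemma}\label{pair}
Let $\phi$ be a weight of order $\theta$, and let $0<\theta'<1$, $j\ge0$, $g=\Delta_jh$. Then
$$\int_J\Big|\int\phi fg\,dx\Big|\,dt\lsim\big(2^{-\theta j}\|f\|_\infty+2^{-\theta'j}[f]_{\theta',\phi}\big)\|g\|_{\phi,j}.$$
\end{lemma}
\begin{proof}
Write $g=\psi_j*g$, with $\psi$ an even Schwartz function of mean zero. Then
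$$\int\phi fg=\iint\psi_j(x-y)\big((\phi f)(y)-(\phi f)(x)\big)g(x)\,dx\,dy.$$
The difference in the integrand is bounded by
$$\|f\|_\infty\big|\sqrt{\phi(y)}-\sqrt{\phi(x)}\big|\big(\sqrt{\phi(y)}+\sqrt{\phi(x)}\big)+\phi(x)|f(y)-f(x)|.$$
Since $|g|^2\lesssim\varrho_j*|g|^2$, we also have
$$\iint|\psi_j(x-y)|(\phi(x)+\phi(y))|g(x)|^2\,dx\,dy\lesssim\int\phi\,(\varrho_j*|g|^2).$$
Now apply the Cauchy--Schwarz inequality, \eqref{osc} and \eqref{wt}.
\end{proof}

\begin{lemma}\label{vel}
If $\phi$ is a weight of order $\theta$, then
$$\int_J\Big|\int\phi f\,\nabla u\,dx\Big|\,dt\lsim U^\theta S^{1-\theta}\|f\|_\infty+US^{1-\beta+\frac12(\beta-\theta)_+}[f]_{\beta,\phi}.$$
\end{lemma}
\begin{proof}
The block $P_0\nabla u$ contributes at most $CU\|f\|_\infty$. For $j\ge0$ we have $\|\Delta_j\nabla u\|_{L^2}\lesssim2^jU$ and $\|\Delta_j\nabla u\|_{L^\infty}\lesssim\min\{S,4^jU\}$. Using \eqref{wt} and $\int_0^\infty\min\{a^2,b^2t^{-1/\theta}\}dt\lesssim a^{2-2\theta}b^{2\theta}$, we find
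$$z_j:=\|\Delta_j\nabla u\|_{\phi,j}\lesssim(2^jU)^\theta\min\{S,4^jU\}^{1-\theta}.$$
Hence $2^{-\theta j}z_j\lesssim U^\theta S^{1-\theta}$. For $2^j\le S$ we also get
$$2^{-\beta j}z_j\lesssim U2^{(\theta-\beta)j}\min\{S,4^j\}^{1-\theta}\le US^{1-\beta+\frac12(\beta-\theta)_+}.$$
There are $O(\log S)$ such indices. For $2^j>S$ use $z_j\lesssim S$. The claim follows by summing Lemma \ref{pair} with $\theta'=\beta$.
\end{proof}

The last lemma shows that $\phi$ has one more derivative at frequencies where its diffusion dominates the drift. The second half of the proof is a nonlocal version of the Bakry--\'Emery computation \cite{BE}.

\begin{lemma}\label{fisher}
Let $\phi$ be an adjoint density of $\Dt+\nu\La^{2\alpha}$ at level $n$, and let $N=2^n$. If $N^{2\alpha}\ge C_0S$ with $C_0$ large enough, then $v=\nabla\log\phi$ satisfies
$$\|v\|_\infty\lesssim N,\qquad[v]_{\alpha,\phi}\lsim N.$$
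\end{lemma}
\begin{proof}
Reverse time by putting $t'=t_0-t$. Take $C_1\ge1$ with $|\nabla\zeta|\le C_1\zeta$, and let $V=C_1N$ and $\phi^\varepsilon=\phi+\varepsilon$. We claim that $|\nabla\phi|<V\phi^\varepsilon$. This holds at $t'=0$ and near spatial infinity. If it fails, there are a first time, a point $x$ and a unit vector $e$ such that $w=V\phi^\varepsilon-\partial_e\phi\ge0$ vanishes at $x$. At this point
$$0\ge\partial_{t'}w\ge-SV\phi^\varepsilon(x)+\nu c_\alpha\int w(y)k(y)\,dy,$$
where $k(y)=(16V^{-2}+|x-y|^2)^{-1-\alpha}$. We have $|\nabla k|\le\frac V2k$, and $\phi^\varepsilon\gtrsim\phi^\varepsilon(x)$ on $B(x,1/V)$. An integration by parts therefore gives
$$\int wk\ge\frac V2\int\phi^\varepsilon k\gtrsim V^{1+2\alpha}\phi^\varepsilon(x).$$
This is a contradiction for large $C_0$. Letting $\varepsilon\to0$ proves the first bound.

Next let $\mathcal I=\int\phi|v|^2$. Differentiating and using \eqref{gam}, we get
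\begin{align*}
\frac{d\mathcal I}{dt'}&\le2S\mathcal I-\nu\int\big(2v\cdot\La^{2\alpha}(\phi v)-|v|^2\La^{2\alpha}\phi\big)=2S\mathcal I-\nu\int\phi\,\Gamma_\alpha(v).
\end{align*}
Let $\eta\in C_c^\infty(B(0,1))$ be an even probability density. By \eqref{osc}, $|v-\eta_n*v|^2\lesssim N^{-2\alpha}\Gamma_\alpha(v)$. Moreover,
$$\eta_n*v(x)=\int\nabla\eta_n(x-y)\big(\log\phi(y)-\log\phi(x)\big)dy,$$
and $\phi(y)\approx\phi(x)$ in this integral by the first bound. So $\phi|\eta_n*v|^2\lesssim N^{2-2\alpha}\Gamma_\alpha(\sqrt\phi)$. For large $C_0$ it follows that
$$\frac{d\mathcal I}{dt'}+\frac\nu2\int\phi\,\Gamma_\alpha(v)\lesssim N^2\int\Gamma_\alpha(\sqrt\phi).$$
Since $\mathcal I\lesssim N^2$ at $t'=0$, Lemma \ref{entropy} gives the second bound.
\end{proof}

\section{The proof of Theorem \ref{th1}}

Let $(u,\tau)\in C([0,T];H^\infty)$ solve \eqref{m}, and define
$$U=1+\|u\|_{L^\infty_T(L^2)},\quad S=e+U+\|\nabla u\|_{L^\infty_T(L^\infty)},\quad M=1+K_2US^{1-\beta}.$$
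The following inequality is the main estimate of the paper.

\begin{proposition}\label{key}
Let $\alpha+\beta>1$ and $K_2\ge0$, and let $Q$ be zero or corotational. Then
\begin{equation}\label{main}
S\lsim U^\alpha S^{1-\alpha}+MS^{1-\delta/m}.
\end{equation}
\end{proposition}

We prove it in the next four subsections. By \eqref{crude} and Lemma \ref{cont},
\begin{equation}\label{poly}
\|(u,\tau)\|_{L^\infty_T(H^s)}\le CS^C.
\end{equation}
Throughout the proof, $x_0\in\R^2$ and $t_0\in(0,T]$ are arbitrary, and $t_1=\max\{0,t_0-1\}$.

\subsection{The estimate of $\|\tau\|_\infty$}
Let $\phi$ be an adjoint density of $\Dt+\mu\La^{2\beta}$. By \eqref{poly}, we can choose its level $l\approx\log S$ so that the error in \eqref{point} is $O(1)$ for $f=|\tau(t_0)|^2$. We have $\int\phi|\tau|^2(t_1)\le C$. This follows from the bound on the data if $t_1=0$, and from \eqref{wt} and \eqref{en2} otherwise. Now \eqref{tau2}, \eqref{dual} and Lemma \ref{vel} give
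$$|\tau(x_0,t_0)|^2+[\tau]_{\beta,\phi}^2\lsim1+M\big(\|\tau\|_\infty+[\tau]_{\beta,\phi}\big).$$
Using Young's inequality and taking the supremum over $(x_0,t_0)$, we get
\begin{equation}\label{sup}
\|\tau\|_\infty\lsim M.
\end{equation}
For $j\ge0$, the block $\Delta_j\tau$ solves
\begin{equation}\label{Fj}
(\Dt+\mu\La^{2\beta}+\kappa)\Delta_j\tau=F_j:=[u\cdot\nabla,\Delta_j]\tau-\Delta_jQ+K_2\Delta_jD(u).
\end{equation}
By \eqref{com} and \eqref{sup}, $\|F_j\|_\infty\lsim MS$. So Lemma \ref{block} gives
\begin{equation}\label{mj}
m_j:=\|\Delta_j\tau\|_\infty\lsim2^{-j}+M\min\{1,2^{-2\beta j}S\}.
\end{equation}

\subsection{The weighted estimate of the stress dissipation}
From now on $\phi$ is an adjoint density of $\Dt+\nu\La^{2\alpha}$. Its profile and level will be chosen later. Let $N=2^n$ be the smallest power of two such that
$$N^{2m}\ge C_0S,$$
where $C_0$ is a large constant. With $\eta$ as in the proof of Lemma \ref{fisher}, write $\bar f=\eta_n*f$.

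\begin{lemma}\label{carleson}
We have $B:=[\tau]_{\beta,\bar\phi}\lsim MN^{|\alpha-\beta|}$.
\end{lemma}
\begin{proof}
Put $f=|\tau|^2$ and $X=MN^{|\alpha-\beta|}$. Then
$$(\Dt+\nu\La^{2\alpha})\bar f=\overline{(\Dt+\mu\La^{2\beta})f}+\mathcal Kf,$$
where $\mathcal K$ is the integral operator with kernel
$$k(x,y)=(u(x)-u(y))\cdot\nabla\eta_n(x-y)+(\nu\La^{2\alpha}-\mu\La^{2\beta})\eta_n(x-y).$$
This kernel is symmetric, and $\int k(x,y)\,dy=0$. Since $S\le N^{2m}$,
\begin{equation}\label{kb}
\begin{gathered}
|k(x,y)|\lesssim(N^{-1}+|x-y|)^{-2-2m}\quad\text{for }|x-y|\le1,\\
\int_{|x-y|>1}|k(x,y)|\,dy\le C.
\end{gathered}
\end{equation}
By \eqref{tau2} and \eqref{dual},
$$\mu B^2\le\|f\|_\infty+2K_2\int_J\!\int\bar\phi\,\tau:D(u)+\int_J\!\int\bar\phi\,\mathcal Kf+\int_J\!\int(\phi-\bar\phi)\mathcal Kf.$$
Call the last three terms $I_1,I_2,I_3$.

The function $\bar\phi$ is a weight of order $\alpha$, and $S\le N^2$. So Lemma \ref{vel} gives
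$$|I_1|\lsim M^2S^{(\beta-\alpha)_+}+MS^{\frac12(\beta-\alpha)_+}B\le X^2+XB.$$

For $I_2$ we symmetrize:
$$\int\bar\phi\,\mathcal Kf=-\frac12\iint k(x,y)\big(\bar\phi(x)-\bar\phi(y)\big)\big(f(x)-f(y)\big)\,dx\,dy.$$
The region $|x-y|>1$ contributes $O(\|f\|_\infty)$. In the remaining region $|k|\lesssim N^{|\alpha-\beta|}|x-y|^{-2-\alpha-\beta}$, because $2m=\alpha+\beta+|\alpha-\beta|$. Factor $\bar\phi(x)-\bar\phi(y)$ as a difference of squares, and use $|f(x)-f(y)|\lsim M|\tau(x)-\tau(y)|$. The Cauchy--Schwarz inequality and \eqref{wt} give $|I_2|\lsim M^2+XB$.

For $I_3$, let $|z-x|\le2/N$ and write $\mathcal Kf(x)=\int k(x,y)(f(y)-f(z))\,dy$. By \eqref{kb} and the Cauchy--Schwarz inequality,
$$|\mathcal Kf(x)|^2\lsim M^4+M^2N^{4m-2\beta}\,\Gamma_\beta(\tau)(z).$$
Averaging in $z$, we may replace $\Gamma_\beta(\tau)(z)$ by $\overline{\Gamma_\beta(\tau)}(x')$, for any $x'$ with $|x'-x|\le1/N$. Now
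$$I_3=\int_J\!\iint\eta_n(x-y)(\phi(x)-\phi(y))\,\mathcal Kf(x)\,dx\,dy\,dt.$$
Factor $\phi(x)-\phi(y)$ as before, and use the last bound with $x'=x$ and $x'=y$. By \eqref{osc} and \eqref{wt},
$$|I_3|\lsim N^{-\alpha}\big(M^2+MN^{2m-\beta}B\big)\le M^2+XB.$$
Altogether $B^2\lsim X^2+XB$, which proves the lemma.
\end{proof}

For $j\ge0$ set $b_j=\|\Delta_j\tau\|_{\phi,j}$. If $|z-x|\le2^{-j}$, then \eqref{ker} and \eqref{osc} give
$$(\varrho_j*|\Delta_j\tau|^2)(x)\lesssim(\varrho_j*|\tau-\tau(z)|^2)(x)\lesssim2^{-2\beta j}\,\Gamma_\beta(\tau)(z).$$
Taking $z=x$, or averaging against $\eta_n(x-z)$, we obtain
\begin{equation}\label{bj}
b_j\lesssim2^{-\beta j}[\tau]_{\beta,\phi}\quad(j\ge0),\qquad b_j\lesssim2^{-\beta j}B\quad(0\le j\le n).
\end{equation}
Since $1-\delta+|\alpha-\beta|=2m-2\delta$, Lemma \ref{carleson} implies
\begin{equation}\label{low}
\sum_{0\le j<n}2^{(2-\alpha)j}b_j\lesssim N^{1-\delta}B\lsim MS^{1-\delta/m}.
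\end{equation}

We turn to the vorticity equation
\begin{equation}\label{vort}
(\Dt+\nu\La^{2\alpha})\omega=F:=K_1\curl\dv\tau.
\end{equation}
At some time in $J$ we have $|\int\phi\,\omega|\lsim U^\alpha S^{1-\alpha}$. Indeed, if $t_1=0$ we take the initial time, and otherwise $|J|=1$ and we apply Lemma \ref{vel} with $f=1$. Also $\|P_0F\|_\infty\le C$. Hence \eqref{dual} gives
\begin{equation}\label{rep}
|\zeta_l*\omega(x_0,t_0)|\lsim U^\alpha S^{1-\alpha}+\sum_{j\ge0}\int_J\Big|\int\phi\,\Delta_jF\,dx\Big|\,dt.
\end{equation}
By Lemma \ref{pair}, the $j$th term of the sum is $\lsim2^{(2-\alpha)j}b_j$. Thus \eqref{low} controls the frequencies below $N$. Above $N$ we use the stronger of the two diffusions.

\subsection{The estimate of $\nabla u$ for $\alpha\le\beta$}
Here $m=\beta>\frac12$. Choose $l\approx\log S$ so that the error in \eqref{point} is $O(1)$ for $f=\omega(t_0)$. Define the finite quantities
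$$W=\sum_{j\ge0}2^{(2-\alpha)j}b_j,\qquad A=[\omega]_{\alpha,\phi}.$$
We have $(\Dt+\nu\La^{2\alpha})\omega^2+\nu\Gamma_\alpha(\omega)=2\omega F$. By \eqref{dual} and Lemma \ref{pair} with $f=\omega$ and $\theta'=\alpha$, we get $A^2\lsim S^2+(S+A)W$. Therefore
\begin{equation}\label{A}
A\lsim S+W.
\end{equation}

Let $j\ge n$, let $i$ be a large fixed integer, and put $\Theta=\varrho_{j-i}*|\Delta_j\tau|^2$. We take $C_0$ so large that $n\ge i+3$. By \eqref{ker},
$$|\La^{2\alpha}\varrho_k|+|\La^{2\beta}\varrho_k|\lesssim2^{2\beta k}\varrho_k+\rho^{(\alpha)},\qquad k\ge0.$$
Apply \eqref{blk} to \eqref{Fj} and convolve with $\varrho_{j-i}$. Using the last bound and \eqref{com}, we find
\begin{multline*}
(\Dt+\nu\La^{2\alpha})\Theta+c\,2^{2\beta j}\Theta\\
\le C\big(S+2^{2\beta(j-i)}\big)\Theta+C2^{-2\beta j}\varrho_{j-i}*|F_j|^2+Cm_j^2.
\end{multline*}
We fix $i$, and then take $C_0$ large, so that the first term on the right is absorbed. Since $\varrho_{j-i}\approx\varrho_j$, \eqref{dual} yields
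\begin{equation}\label{slave}
b_j\lesssim2^{-2\beta j}\|F_j\|_{\phi,j}+2^{-\beta j}m_j.
\end{equation}

To estimate $F_j$, write $u=u^\ell+u^h$ with $u^\ell=P_{j-3}u$, and let $\omega^h=\curl u^h$. The terms containing $u^\ell$ involve only the blocks $\Delta_k\tau$ with $|k-j|\le2$. The other terms are estimated directly, using $u^h\cdot\nabla\tau=\dv(u^h\otimes\tau)$. This gives
$$|F_j|\lesssim S\sum_{|k-j|\le2}\varrho_j*|\Delta_k\tau|+(1+\|\tau\|_\infty)\big(2^j|u^h|+2^j\varrho_j*|u^h|+\varrho_j*|\omega^h|\big).$$
The operators that send $\omega$ to $\omega^h$ and to $2^k\Delta_ku$, $k\ge j-3$, annihilate constants. Since $\varrho\le\rho^{(\alpha)}$, \eqref{ker} and \eqref{osc} show that for these $k$,
$$\varrho_j*\big(|\omega^h|^2+4^k|\Delta_ku|^2\big)(x)\lesssim(\varrho_j*|\omega-\omega(x)|^2)(x)\lesssim2^{-2\alpha j}\Gamma_\alpha(\omega)(x).$$
Summing in $k$, we get $\|\omega^h\|_{\phi,j}+2^j\|u^h\|_{\phi,j}\lesssim2^{-\alpha j}A$. So \eqref{slave} becomes
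$$b_j\le\frac C{C_0}\sum_{|k-j|\le2}b_k+C(1+\|\tau\|_\infty)2^{-(\alpha+2\beta)j}A+C2^{-\beta j}m_j,$$
with $C$ independent of $C_0$.

Multiply by $2^{(2-\alpha)j}$, sum over $j\ge n$ and add \eqref{low}. For large $C_0$ the first term contributes at most $W/2$. By \eqref{mj} and $1-\delta<1<2\beta$, the last one contributes $\lsim MN^{1-\delta}\lesssim MS^{1-\delta/m}$. In view of \eqref{sup} and \eqref{A},
$$W\lsim MS^{1-\delta/m}+MN^{-2\delta}A\lsim MS^{-\delta/m}(S+W).$$
Write this as $W\le\varepsilon_0(S+W)$, with $\varepsilon_0=C(\log S)^CMS^{-\delta/m}$. If $\varepsilon_0\ge\frac12$, then \eqref{main} holds trivially. Otherwise $W\le2\varepsilon_0S$, and \eqref{rep} gives
$$\|\omega\|_\infty\lsim U^\alpha S^{1-\alpha}+MS^{1-\delta/m}.$$
By \eqref{poly} and the logarithmic Sobolev inequality, $S\lsim U+\|\omega\|_\infty$. This proves \eqref{main} for $\alpha\le\beta$.

\subsection{The estimate of $\nabla u$ for $\alpha>\beta$}
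Here $m=\alpha>\frac12$. Take $l=n$, so that Lemma \ref{fisher} applies. Its first bound implies $\phi\approx\bar\phi$. Hence \eqref{bj} gives $b_j\lesssim2^{-\beta j}B$ for all $j\ge0$.

For $j\ge n$ we move the curl in $\int\phi\,\Delta_jF$ onto $\phi$, and write $\nabla\phi=\phi v$. Lemma \ref{pair} with $f=v$ and $\theta'=\alpha$, together with Lemma \ref{fisher}, gives
$$\sum_{j\ge n}\int_J\Big|\int\phi\,\Delta_jF\,dx\Big|\,dt\lsim\sum_{j\ge n}N2^{(1-\alpha)j}b_j\lesssim N^{1-\delta}B\lsim MS^{1-\delta/m}.$$
The kernel $h$ of $P_0$ is a linear combination of two profiles, since $h=(C\rho^{(\alpha)}+h)-C\rho^{(\alpha)}$. So \eqref{rep} and \eqref{low} yield
\begin{equation}\label{lowu}
\|\nabla P_nu\|_\infty\lesssim U+n\|P_n\omega\|_\infty\lsim U^\alpha S^{1-\alpha}+MS^{1-\delta/m}.
\end{equation}

For the remaining frequencies, apply $\Delta_j$ to \eqref{vort}. By Lemma \ref{block} and \eqref{com},
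$$\sum_{j\ge n}\|\Delta_j\nabla u\|_\infty\le C+CS^2N^{-2\alpha}+C\sum_{j\ge0}2^{(2-2\alpha)j}m_j,$$
with $C$ independent of $C_0$. The second term is at most $S/2$ for large $C_0$. Since $2-2\alpha<\min\{1,2\beta\}$, \eqref{mj} shows that the last term is
$$\lsim MS^{(1-\alpha)/\beta}=MS^{1-\delta/\beta}\le MS^{1-\delta/m}.$$
Together with \eqref{lowu}, this completes the proof of Proposition \ref{key}.\qed

\subsection{The estimates under condition (ii)}\label{sec35}
In this subsection $K_2>0$ is fixed, and constants may depend on it.

\begin{proposition}\label{large}
Let $Q=0$, $\beta<\alpha$, $\alpha+\beta>1$ and $5\alpha+\beta>4$. Then $\|(u,\tau)\|_{L^\infty_T(H^s)}\le C$.
\end{proposition}
\begin{proof}
Put $\epsilon=1-\alpha$. The assumptions give $\epsilon<\frac13$ and $4\epsilon-1<\delta$. So we can fix $d>0$ and $p<\infty$ such that
$$4\epsilon-1<d<\min\{\delta,\epsilon\},\qquad 2/p<\min\{\delta,\,1-\beta,\,1+d-4\epsilon\}.$$
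For a large integer $n_0$ define
$$\mathcal R=K_1(\nu\La^{2\alpha}-\mu\La^{2\beta}-\kappa)^{-1}(I-P_{n_0})\curl\dv,\qquad G=\omega-\mathcal R\tau.$$
The symbol of $\mathcal R$ is smooth, even and of order $2\epsilon$, uniformly in large $n_0$. From \eqref{m} and \eqref{vort},
\begin{equation}\label{G}
(\Dt+\nu\La^{2\alpha})G=H:=[\mathcal R,u\cdot\nabla]\tau-K_2\mathcal RD(u)+K_1P_{n_0}\curl\dv\tau.
\end{equation}
Set
$$Y=1+\|G\|_{L^\infty_T(L^2)}+\|\La^\alpha G\|_{L^2_T(L^2)},\qquad\Pi=1+\|\tau\|_{L^\infty_T(L^p)}.$$
By \eqref{en}, $\|\ddj\omega\|_{L^2_T(L^2)}\lesssim2^{\epsilon j}$ and $\|\ddj\mathcal R\tau\|_{L^2_T(L^2)}\lesssim2^{(\epsilon-\delta)j}\mathbf 1_{j\ge0}$. Hence
$$g_j:=\|\ddj G\|_{L^2_T(L^2)}\lesssim2^{\epsilon j}\min\{1,2^{-j}Y\}.$$
It follows that
\begin{gather}
\sum_{j\in\Z}2^{aj}g_j\lesssim Y^{a+\epsilon}\qquad(0<a<\alpha),\label{g1}\\
\|\ddj\nabla u\|_{L^2_T(L^2)}\lesssim Y^d\,2^{(\epsilon-d)j}\qquad(j\in\Z).\label{g2}
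\end{gather}

\emph{Step 1: the bound for $\Pi$.} Write $D(u)=\mathcal Z\omega=\mathcal ZG+\mathcal Z\mathcal R\tau$, where $\mathcal Z$ is an even multiplier of order zero. Summing the kernels of the dyadic pieces, we have $\mathcal Z\mathcal R\tau(x)=\int k(x-y)(\tau(y)-\tau(x))\,dy$, where $k$ is even and
$$|k(h)|\lesssim\sum_{j\ge n_0}2^{(2+2\epsilon)j}(1+2^j|h|)^{-4}\lesssim2^{-2\delta n_0}|h|^{-2-2\beta}.$$
Let
$$\mathcal I_p=\iint\frac{|\tau(x)-\tau(y)|^2(|\tau(x)|+|\tau(y)|)^{p-2}}{|x-y|^{2+2\beta}}\,dx\,dy.$$
Symmetrization in $x$ and $y$ gives
$$\int|\tau|^{p-2}\tau:\La^{2\beta}\tau\ge c_p\mathcal I_p,\qquad\Big|\int|\tau|^{p-2}\tau:\mathcal Z\mathcal R\tau\Big|\le C_p2^{-2\delta n_0}\mathcal I_p.$$
Fix $n_0$ so large that $K_2C_p2^{-2\delta n_0}\le\frac12\mu c_p$. By the Sobolev inequality, $\mathcal I_p^{1/2}\gtrsim\||\tau|^{p/2}\|_{L^{2/(1-\beta)}}$. So, with $\frac1q=\frac\beta2+\frac1p$,
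$$\frac d{dt}\|\tau\|_{L^p}^p+c\,\mathcal I_p\lesssim\|\mathcal ZG\|_{L^q}\,\mathcal I_p^{1/2}\,\|\tau\|_{L^p}^{p/2-1}.$$
Thus $\frac d{dt}\|\tau\|_{L^p}^2\lesssim\|\mathcal ZG\|_{L^q}^2$. Bernstein's inequality and \eqref{g1} with $a=1-\beta-\frac2p$ give
\begin{equation}\label{Pi}
\Pi\lesssim Y^{1-\delta-2/p}.
\end{equation}

\emph{Step 2: the bound for $Y$.} Let $a=3\epsilon-d+\frac2p$, so that $0<a<\alpha$. We claim that
\begin{equation}\label{H}
\|\ddj H\|_{L^2_T(L^2)}\lesssim\Pi\,Y^d\,2^{aj},\qquad j\in\Z.
\end{equation}
For the two linear terms in $H$ this follows from \eqref{g2} and \eqref{en}. In the commutator, split $u=u^\ell+u^h$ with $u^\ell=P_{j-3}u$. In the part containing $u^\ell$ we may replace $\mathcal R$ by $\sum_{|k-j|\le2}\mathcal R\dot\Delta_k$. The integral formula in \eqref{com} and H\"older's inequality then give
$$\|\ddj[\mathcal R,u^\ell\cdot\nabla]\tau\|_{L^2}\lesssim2^{2\epsilon j}\|\tau\|_{L^p}\sum_{k\le j}2^{2k/p}\|\dot\Delta_k\nabla u\|_{L^2}.$$
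In the part containing $u^h$ we write both terms in divergence form. For $k\ge j-3$, the block $\dot\Delta_ku$ interacts only with $P_{k+6}\tau$. So Bernstein's inequality gives
$$\|\ddj[\mathcal R,u^h\cdot\nabla]\tau\|_{L^2}\lesssim2^{(1+2/p)j}\|\tau\|_{L^p}\sum_{k\ge j-3}2^{(2\epsilon-1)k}\|\dot\Delta_k\nabla u\|_{L^2}.$$
Take $L^2$ norms in time and insert \eqref{g2}. Both series converge, since $d<\epsilon$ and $3\epsilon<1$, and \eqref{H} follows.

The energy estimate for \eqref{G}, with \eqref{g1}, \eqref{Pi} and \eqref{H}, now yields
$$Y^2\lesssim1+\Pi\,Y^{d+a+\epsilon}\lesssim Y^{1+4\epsilon-\delta}.$$
The last exponent is less than $2$. Hence $Y+\Pi\le C$.

\emph{Step 3: higher regularity.} From $\omega=G+\mathcal R\tau$ we get $\|\Delta_ju\|_{L^p}\lesssim2^{-2j/p}+2^{(2\epsilon-1)j}$, so $\|u\|_{L^p}\le C$. Apply Lemma \ref{block}, with zero drift, to
\begin{equation}\label{stokes}
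\partial_tu+\nu\La^{2\alpha}u=\mathbb P\dv(K_1\tau-u\otimes u).
\end{equation}
It shows that $u$ is bounded in $B^\sigma_{\infty,\infty}$ with $\sigma=2\alpha-1-\frac4p>1-2\beta$. Also $\tau$ is bounded in $B^\gamma_{\infty,\infty}$ with $\gamma=-\frac2p>-\delta$. Lemma \ref{cont} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Since $K_2>0$ is fixed, \eqref{en2} bounds $U$ independently of $T$. The two inequalities in (i) say exactly that $\delta>(1-\beta)m$. By Proposition \ref{key},
$$S\lsim S^{1-\alpha}+S^{2-\beta-\delta/m},$$
and both exponents are less than one. So $S$ is bounded independently of $T$, and by \eqref{poly} so is the $H^s$ norm.

Assume (ii). If $\beta\ge\alpha$, then $\beta>\frac23$ and $\alpha>\frac35$, so (i) holds. If $\beta<\alpha$, we apply Proposition \ref{large}. In all cases the solution is global and uniformly bounded in $H^s$.\qed

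\section{The proof of Theorem \ref{th2}}

In this section $0\le K_2\le1$, and all constants are independent of $K_2$. We keep the notation $U,S,M$ of Section 3. The quantity $S=S(T)$ is continuous in $T$, and $S(0)\le C$.

\subsection{The subcritical case}
If $K_2=0$, then $M=1$ and $U\lesssim(1+T)^{1/2}$. So \eqref{main} bounds $S$ on every finite time interval.

Let $K_2>0$ and put $S_*=K_2^{-1/(2-2\beta)}$. By \eqref{en2}, $U\lesssim K_2^{-1/2}=S_*^{1-\beta}$. Suppose that $S(T)=S_*$ for some $T$. Then $M\le C$, and \eqref{main} gives
$$S_*\le C(\log S_*)^C\big(S_*^{1-\alpha\beta}+S_*^{1-\delta/m}\big).$$
This is impossible when $K_2$ is small. Hence $S(T)<S_*$ for all $T$, and \eqref{poly} proves case (i).

\subsection{The estimate of the velocity on the critical line}
When $\delta=0$ the gain in \eqref{main} disappears. In the spirit of \cite{JMWZ}, we shall instead bound $u$ in the space $C^{1-2\beta}=C^{2\alpha-1}$, which is critical for the stress equation. The frequency $N$ in the next proof is a variant of the dissipation wavenumber of \cite{CS}.

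\begin{proposition}\label{ns}
Let $\frac{\sqrt{17}-3}2<\alpha<1$. If $\|u\|_{L^2}+\|\tau\|_{L^\infty}\le R_1$ on $[0,T]$, then $\|u\|_{C^{2\alpha-1}}\le C(R_1)$ on $[0,T]$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $R_1$. Put $\sigma=2\alpha-1\in(0,1)$ and
$$a_j=\|\Delta_ju\|_\infty,\qquad h_j=\sum_{k\ge j}a_k,\qquad o_j=\sum_{k\ge-1}\min\{1,2^{k-j}\}\,a_k.$$
The sequences $h_j$ and $o_j$ are nonincreasing, and $h_j\le o_j\le2o_{j+1}$.

For $j\ge3$ write $u=u^\ell+u^h$ with $u^\ell=P_{j-3}u$. Since $\Delta_j(u^\ell\cdot\nabla u^\ell)=0$,
\begin{multline*}
(\partial_t+u^\ell\cdot\nabla+\nu\La^{2\alpha})\Delta_ju\\
=[u^\ell\cdot\nabla,\Delta_j\mathbb P]u^h+\Delta_j\mathbb P\big(K_1\dv\tau-u^h\cdot\nabla u^\ell-\dv(u^h\otimes u^h)\big).
\end{multline*}
We have $\|\nabla u^\ell\|_\infty+2^j\|u^h\|_\infty\lesssim2^jo_j$. So the right-hand side is bounded by $C2^j(1+o_jh_{j-3})$. Lemma \ref{block} and summation give
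\begin{equation}\label{rec}
h_j\le C2^{-\sigma j}(1+o_jh_{j-3}),\qquad j\ge3.
\end{equation}

Let $n\ge3$ be the smallest integer with $o_n\le2^{\sigma n}$, and let $N=2^n$. Fix a small $\varepsilon>0$. For $j\ge n$, the numbers $y_j=2^{\sigma j}h_j$ satisfy
$$y_j\le2^{\sigma(j+n)},\qquad y_j\le C+C2^{-\sigma(j-n)}y_{j-3}.$$
The coefficient of $y_{j-3}$ is at most $2^{-6/\varepsilon}$ once $j-n$ exceeds a constant depending on $\varepsilon$. Iteration gives $y_j\lesssim1+4^{\sigma n}4^{-(j-n)/\varepsilon}$. Therefore
\begin{equation}\label{tail}
h_j\lesssim2^{-\sigma j}\qquad\text{for }j\ge(1+\varepsilon)n.
\end{equation}
Since also $a_j\lesssim2^j$, it remains to prove that $N\le C$.

Let $n'=\lceil(1+\varepsilon)n\rceil+3$, $N'=2^{n'}$ and $w=P_{n'}u$. Then $\|w\|_{L^2}\le C$ and $\|\nabla w\|_\infty\lesssim N'o_{n'}\le(N')^{2\alpha}$. The function $\varpi=\curl w$ solves
\begin{gather*}
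(\partial_t+w\cdot\nabla+\nu\La^{2\alpha})\varpi=\curl E,\\
E=K_1P_{n'}\dv\tau+w\cdot\nabla w-P_{n'}(u\cdot\nabla u).
\end{gather*}
Split $u$ as above, with $j=n'$. The terms $u^\ell\cdot\nabla u^\ell$ cancel in $E$, and the terms $u^\ell\cdot\nabla u^h$ form a commutator. So \eqref{com} and \eqref{tail} give
$$\|E\|_\infty\lesssim N'(1+o_{n'}h_{n'-3})\lesssim N'.$$
Moreover, $\Delta_jE=0$ for $j>n'+2$.

We apply Subsection \ref{adj} to the drift $w$, with $U$ replaced by a constant and $S$ by $C(N')^{2\alpha}$. Thus $\lsim$ now allows powers of $\log N'$. Take $J=[\max\{0,t_0-r\},t_0]$ with $0<r\le1$. Let $\phi$ be an adjoint density whose level $l\approx\log N'$ is so large that the error in \eqref{point} is $O(1)$ for $f=\varpi(t_0)$.

By the bound on the data if $0\in J$, and by Lemma \ref{vel} otherwise, there is a time in $J$ at which $|\int\phi\,\varpi|\lsim r^{-1}(N')^{2\alpha(1-\alpha)}$. By Lemma \ref{pair},
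$$\int_J\Big|\int\phi\curl E\,dx\Big|\,dt\lsim\sum_{j\le n'+2}2^{(1-\alpha)j}N'r^{1/2}\lesssim(N')^{2-\alpha}r^{1/2}.$$
Choose $r^{3/2}=(N')^{3\alpha-2\alpha^2-2}\le1$. Then \eqref{dual} gives
$$\|\varpi\|_\infty\lsim(N')^{\frac23(2-\alpha^2)}.$$

For $0\le k<n'-3$ we have $\Delta_ku=\Delta_kw$, and so $a_k\lesssim2^{-k}\|\varpi\|_\infty$. If $n>3$, the minimality of $n$ and \eqref{tail} imply
$$N^{2\alpha}\lesssim No_n\lesssim1+n'\|\varpi\|_\infty+Nh_{n'-3}\lsim N^{\frac23(2-\alpha^2)(1+\varepsilon)}+N.$$
The assumption on $\alpha$ means that $\frac23(2-\alpha^2)<2\alpha$, and it also gives $2\alpha>1$. For small $\varepsilon$ we conclude that $N\le C$.
\end{proof}

\subsection{The critical case}
We use the following result of Silvestre \cite[Theorem 1.1]{Sil}. Let $0<\beta<\frac12$, and let $f$ be a bounded classical solution of
$$\partial_tf+v\cdot\nabla f+\La^{2\beta}f=F\quad\text{on }\R^2\times[0,1].$$
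Then $\|f(1)\|_{C^\gamma}\le C(\|f\|_\infty+\|F\|_\infty)$, where $\gamma>0$ and $C$ depend only on $\beta$ and $\|v\|_{L^\infty(C^{1-2\beta})}$.

Assume (ii), and suppose that $K_2S(T)\le1$. By \eqref{en2} and \eqref{crude}, $\|u\|_{L^2}+\|\tau\|_{L^\infty}\le C$ on $[0,T]$. By Proposition \ref{ns}, $u$ is bounded in $C^\sigma$ with $\sigma=1-2\beta$. Each entry of $\tau$ solves a drift-diffusion equation whose right-hand side, an entry of $K_2D(u)-\kappa\tau$, is bounded by $C$.

We apply Silvestre's theorem, after rescaling, on the intervals $[t-t_*,t]$, and we use the local bound for $t\le t_*$. This gives $\|\tau\|_{L^\infty_T(C^\gamma)}\le C$ for some $0<\gamma<\min\{\sigma,1-\sigma\}$ independent of $T$ and $K_2$. Then Lemma \ref{block}, applied to \eqref{stokes}, bounds $u$ in $C^{\sigma+\gamma}$.

Lemma \ref{cont} now applies and bounds the $H^s$ norm. Consequently $S(T)\le C_*$, with $C_*$ independent of $T$ and $K_2$. We may assume $C_*\ge S(0)$. If $K_2\le K_*:=1/(2C_*)$, the assumption $K_2S(T)\le1$ has thus been improved to $K_2S(T)\le\frac12$. By continuity it holds as long as the solution exists, and the solution is global. This completes the proof of Theorem \ref{th2}.\qed

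\end{document}
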